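\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Rev}{Rev}

\begin{document}
\title{Consumer Privacy and Serial Monopoly with Many Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer buys from two monopolists in turn, and her first purchase changes her demand for the second. Bhaskar and Roketskiy study this model with one good per period and single crossing. We allow any number of goods and any pattern of substitution. When the second seller can offer lotteries, or has no use for them, privacy never lowers welfare. If utility is smooth and concave in the first purchase, we find all equilibria: consumption follows a path of rising surplus and stops at an exponential time. The outcome is essentially unique with one first-period good, and with several under a Lipschitz condition. Without these conditions, uniqueness can fail.
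\end{abstract}

\section{Introduction}

Should a phone maker be told which devices and subscriptions a customer already owns? Does the answer change if some of them complement its products while others compete with them? A purchase history rarely ranks customers from least to most eager. The same history makes a customer keener on one product and less keen on the next.

\citet{BR}, henceforth BR, study privacy when such a ranking exists. A consumer buys one good from each of two successive monopolists, and the goods are everywhere complements or everywhere substitutes. If the second seller cannot see the first purchase, that purchase must be random. BR give a formula for its distribution, argue that the outcome is essentially unique, and find that privacy raises welfare. Their arguments work through the highest and the lowest type of consumer.

We let each seller offer any number of goods, and we drop single crossing. Both sellers may randomize. Choice sets are bounded, whereas BR's are half-lines. The second seller now faces a multidimensional screening problem. Such problems are usually intractable, but this one can be solved because the consumer chooses her own type.

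Our main result, Theorem~\ref{t:eq}, describes all equilibria when utility is smooth and concave in first-period consumption. Start at the bundle the consumer would buy if she were observed. Move along a path that climbs the surplus function, and stop at an exponentially distributed time. The distributions obtained in this way, and their mixtures, are exactly the equilibrium distributions of first-period consumption. Theorem~\ref{t:unique} shows that there is only one path if there is one first-period good, whatever the second seller sells. With several goods, a Lipschitz condition suffices. Theorem~\ref{t:welfare} shows that privacy never lowers welfare. When lotteries can be sold, this needs no concavity or differentiability at all.

These results require that the second seller can sell lotteries, or that a regularity condition makes them redundant. The requirement matters even in BR's scalar model. There, without regularity, their formula need not be an equilibrium, and there can be two equilibria with different welfare. Existence and their welfare ranking survive. One might also hope that lotteries, smoothness and strict concavity give uniqueness in every dimension. We show that this is false with two goods per period.

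Section~\ref{s:lit} reviews earlier work and Section~\ref{s:model} presents the model. Section~\ref{s:private} contains the results, and Section~\ref{s:end} notes their limits. Longer proofs are in the appendix.

\section{Related literature}\label{s:lit}

The model is BR's. So are the reduction to the joint payoff of the consumer and the first seller, the use of a two-part tariff, and the form of the welfare comparison.\footnote{Statements attributed to BR refer to the 2019 arXiv version. We have not compared its hypotheses with those of the 2021 journal version.} The underlying force appears in the hold-up models of \citet{Gul} and \citet{Gonzalez}, where a hidden investment must be random and is financed by information rents. \citet{Lau}, \citet{CS} and \citet{NT} vary the information structure in hold-up problems with a single indivisible good. \citet{CP} study privacy between successive sellers when types are exogenous.

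For multidimensional screening with a given distribution of types, see \citet{RC} and \citet{FKM}. Our regularity condition is close in spirit to the convexity conditions of the latter. \citet{Strausz} explains when lotteries help a principal with scalar types.

We borrow several techniques. \citet{Carroll} interprets the multipliers on incentive constraints as transition rates of a Markov chain, and \citet{CDW} interpret them as flows. Our step is to show that, when types are chosen, the chain loses its noise and becomes a curve. The device of discounting all margins is taken from \citet{MP}. Describing curves by variational inequalities, and measures as mixtures of curves, follows \citet{AGS}.

\section{The model}\label{s:model}

The consumer buys $x\in X$ from seller 1 and then $y\in Y$ from seller 2. The sets $X\subset\mathbb R^n$ and $Y\subset\mathbb R^m$ are compact and contain $0$, which stands for no purchase. Utility is quasilinear. Let $w(x,y)$ be utility net of both sellers' production costs. We measure prices as margins over cost, so the consumer receives $w(x,y)$ less the two margins.

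Throughout, $w$ is continuous and $w(\cdot,0)$ has a unique maximizer $x^o$. We normalize $w(x^o,0)=0$ and put $\Omega=\max w-\min w$. For a lottery $\mu$ on $Y$, $w(x,\mu)$ is the expectation.\footnote{The location of $0$ in $X$ affects only the split between seller 1 and the consumer, so we translate $X$ freely in examples. Any smooth $w$ arises from an increasing utility function and a large enough constant marginal cost.}

An \emph{item} is a pair $(\mu,t)$ of a lottery and a margin. A \emph{list} is a nonempty compact set of items, and a \emph{menu} is a list containing the outside option $(0,0)$. In the \emph{lottery game}, seller 2 may offer any menu. In the \emph{tariff game}, which is BR's, his items must be deterministic. Seller 1 offers a menu of deterministic bundles. As in BR, the consumer is sequentially rational, and a deviation by seller 1 does not change what she expects from seller 2. Both sellers may use mixed strategies.

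The next two assumptions are imposed only where stated. The operator $\nabla$ acts on $x$.
\begin{enumerate}
\item[\textbf{C}:] $X$ is convex with nonempty interior, $\nabla w$ and $\nabla^2w$ are continuous on $X\times Y$, and $\nabla^2w$ is negative definite.
\item[\textbf{R}:] For every $x$ and every lottery $\mu$, some $y\in Y$ has $\nabla w(x,y)=\nabla w(x,\mu)$ and $w(x,y)\ge w(x,\mu)$.
\end{enumerate}
Under \textbf{C} there are $a,K>0$ such that, for all $x,x',\mu$,
\begin{equation}\label{e:conc}
-K|x'-x|^2\le w(x',\mu)-w(x,\mu)-\nabla w(x,\mu)\cdot(x'-x)\le-a|x'-x|^2 .
\end{equation}
Assumption \textbf{R} holds if $Y$ is convex and $w=f(x)+x\cdot By+g(y)$ with $g$ concave. In the smooth scalar model with $w_{12}\ne0$, it says that $w_2/|w_{12}|$ is nonincreasing in $y$.

We say that \emph{lotteries are available or redundant} if the game is the lottery game, or if it is the tariff game and \textbf{C} and \textbf{R} hold.

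\subsection{Observable consumption}

Write $V$ for the consumer's payoff, $\pi_i$ for profits, $\Sigma=V+\pi_1$, and $W=\Sigma+\pi_2$. If seller 2 observes $x$, he leaves the consumer $w(x,0)$. Seller 1 therefore sells $x^o$, and seller 2 sells a maximizer $y^o$ of $w(x^o,\cdot)$. The payoffs are
\[
V^o=w(0,0),\qquad \Sigma^o=0,\qquad W^o=\pi_2^o=w(x^o,y^o).
\]
When $Y$ is convex and $w$ is strictly concave, $(x^*,y^*)$ denotes the first best.

\section{Private transactions}\label{s:private}

From now on seller 2 observes nothing about the first period.

\subsection{Existence of an equilibrium}

For a list $L$, let $U_L(x)=\max_{(\mu,t)\in L}[w(x,\mu)-t]$, and let $r_L(x)$ be the largest margin among the maximizers. Let $\Rev(F)$ be the supremum of $\int r_M\,dF$ over the menus $M$ that the game allows. Given a mixed strategy $\rho$ of seller 2, put $U=\int U_M\,d\rho$.

\begin{proposition}\label{p:exist}
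In either game, a distribution $F$ of first-period consumption and a strategy $\rho$ arise in equilibrium if and only if
\begin{enumerate}[(i)]
\item $F$ is concentrated on the maximizers of $U$, and
\item $\int r_M\,dF=\Rev(F)$ for $\rho$-almost every $M$.
\end{enumerate}
The payoffs are $V=U(0)$, $\Sigma=\max U$ and $\pi_2=\Rev(F)$. An equilibrium exists.
\end{proposition}
\begin{proof}
See Appendix~\ref{a:exist}.
\end{proof}

\subsection{Endogenous screening: An overview}

Say that a lottery $\mu$ \emph{supports} $x$ if $x$ maximizes $w(\cdot,\mu)$. Let $\Xi$ be the set of bundles that some lottery supports. For $x\in\Xi$ define
\[
\Pi(x)=\max\{w(x,\mu):\mu\text{ supports }x\},
\]
and let $\hat\mu_x$ be a \emph{best lottery}, one that attains the maximum. The pairs $(x,\mu)$ such that $\mu$ supports $x$ form a compact set. Hence $\Xi$ is compact and $\Pi$ is upper semicontinuous.

The consumer chooses $x$ only if what she expects to buy later supports it. So $\Pi(x)$ is the most surplus that type $x$ can generate. Seller 2 can collect all of it with the \emph{canonical menu}, which prices each $\mu$ at $\max_xw(x,\mu)$. The question is which distributions make this menu optimal.

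With one good and complements, the seller maximizes the virtual surplus $w-\lambda w_1$, where $\lambda=(1-F)/F'$. Index the types by $\tau=-\log(1-F(x))$. Then $\tau$ is exponentially distributed, and $\lambda$ is the velocity $dx/d\tau$. A velocity, unlike a hazard rate, makes sense in any dimension.

Accordingly, an \emph{ascent path} is a locally absolutely continuous curve $\gamma:[0,\infty)\to\Xi$ such that $\gamma(0)=x^o$ and, for almost every $\tau$,
\begin{equation}\label{e:path}
w(\gamma(\tau),y)-\dot\gamma(\tau)\cdot\nabla w(\gamma(\tau),y)\le\Pi(\gamma(\tau))\quad\text{for all }y\in Y.
\end{equation}
Any $\mu$ that supports $\gamma(\tau)$ has $\dot\gamma(\tau)\cdot\nabla w(\gamma(\tau),\mu)=0$, because $w(\gamma(\cdot),\mu)$ peaks at $\tau$. So \eqref{e:path} says that the best lottery maximizes virtual surplus.

\subsection{Equilibrium characterization}

The first step takes the place of BR's arguments about the lowest type. It shows that only one participation constraint matters, that of $x^o$.

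\begin{lemma}\label{l:key}
Suppose lotteries are available or redundant. Then $F$ is an equilibrium distribution if and only if $F(\Xi)=1$ and
\begin{equation}\label{e:key}
\int r_L\,dF+U_L(x^o)\le\int\Pi\,dF\quad\text{for every list }L,
\end{equation}
including lists of lotteries. In every equilibrium $\Sigma=0$ and $\pi_2=W=\int\Pi\,dF$, and the distribution of $y$ given $x$ is almost surely a best lottery.
\end{lemma}

\begin{proof}
Take an equilibrium, and note that $\Sigma\ge w(x^o,0)=0$. Let $\mu_x$ and $t_x$ be the distribution of $y$ and the expected margin given $x$. Any type $x'$ can imitate $x$, so $w(x',\mu_x)-t_x\le\Sigma$, with equality at $x'=x$. Thus $\mu_x$ supports $x$, $F(\Xi)=1$, and
\begin{equation}\label{e:up}
\pi_2=\int w(x,\mu_x)\,dF-\Sigma\le\int\Pi\,dF-\Sigma .
\end{equation}

Now take a list $L$ with $U_L(x^o)>0$, and let $(\lambda_x,r_L(x))$ be the choice of type $x$ from it. For each $x\in\Xi$, offer $\nu_x=(1-\epsilon)\hat\mu_x+\epsilon\lambda_x$ at margin $(1-\epsilon)\Pi(x)+\epsilon r_L(x)$. This item gives type $x$ the payoff $\epsilon U_L(x)$, and it gives any type $x'$ at most $\epsilon U_L(x')$.

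In the tariff game, replace $\nu_x$ by the bundle $y_x$ that \textbf{R} provides. Charge $w(x,y_x)-\epsilon U_L(x)$, which is no less than before. Since $\nabla w(x,\hat\mu_x)\cdot(x'-x)\le0$, two uses of \eqref{e:conc} show that type $x'$ obtains at most
\[
\epsilon U_L(x)+\epsilon\nabla w(x,\lambda_x)\cdot(x'-x)-a|x'-x|^2\le\epsilon U_L(x')
\]
when $\epsilon K\le a$. So the same two properties hold.

For small $\epsilon$ we have $\epsilon U_L\ge w(\cdot,0)$ on $X$. Indeed, $U_L>0$ near $x^o$, and elsewhere $w(\cdot,0)$ is negative and bounded away from zero. Take the closure of the new items and add the outside option. Each $x\in\Xi$ is willing to choose her own item from this menu, so
\[
\pi_2\ge(1-\epsilon)\int\Pi\,dF+\epsilon\int r_L\,dF .
\]
Letting $\epsilon\to0$ and using \eqref{e:up} gives $\Sigma=0$, $\pi_2=\int\Pi\,dF$, and the claim about best lotteries. The same inequality then gives $\int r_L\,dF\le\int\Pi\,dF$. The left side of \eqref{e:key} is unchanged when a constant is added to all margins. We may thus take $U_L(x^o)$ to be arbitrarily small, and \eqref{e:key} follows.

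Conversely, the canonical menu has $U\le0$ on $X$, with $U=0$ and $r=\Pi$ on $\Xi$. Under \textbf{C} and \textbf{R} the same is true of its deterministic part, because a bundle with the same gradient as $\hat\mu_x$ also supports $x$. Every menu has $U_M(x^o)\ge0$, so \eqref{e:key} makes the canonical menu optimal.
\end{proof}

\begin{theorem}\label{t:eq}
Suppose \textbf{C} holds and lotteries are available or redundant.
\begin{enumerate}
\item Ascent paths exist. A distribution $F$ arises in equilibrium if and only if it is the law of $\gamma(T)$, where $T$ is exponential with mean one and $\gamma$ is a possibly random ascent path, independent of $T$.
\item Each such $F$ is sustained by a two-part tariff with marginal-cost pricing in period one and by the canonical menu, or its deterministic part in the tariff game, in period two.
\item Realized surplus $\Pi(\gamma(\tau))$ is nondecreasing in $\tau$. If $Y$ is convex and $w$ is strictly concave, then $\gamma(\tau)\to x^*$.
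\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{a:eq}.
\end{proof}

In BR's model with complements and \textbf{R}, the consumer buys the quantity $\hat y(x)$ that solves $w_1(x,\hat y)=0$. The first-order condition for \eqref{e:path} is $\dot\gamma=w_2/w_{12}$, which yields their formula
\begin{equation}\label{e:BR}
1-F(x)=\exp\Big[-\int_{x^o}^x\frac{w_{12}(z,\hat y(z))}{w_2(z,\hat y(z))}\,dz\Big].
\end{equation}
Without \textbf{R}, the first-order condition can select a minimum. On $[-1,1]\times[0,2]$ let
\[
w=y-\tfrac12y^2-\tfrac12x^2+\epsilon x(1-e^{-2y}).
\]
For small $\epsilon>0$ this function is strictly concave and strictly supermodular. The ratio $w_2/w_{12}=x+(1-y)e^{2y}/(2\epsilon)$ has positive derivative in $y$ for $y<1/2$. Wherever $\hat y(x)<1/2$, it is therefore a strict local \emph{minimum} of virtual surplus under \eqref{e:BR}. Since $\hat y'>0$, a small smooth perturbation of $\hat y$ there remains monotone and raises profit. BR's existence theorem thus needs an additional hypothesis.

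\subsection{Uniqueness of equilibrium outcomes}

We call the outcome \emph{essentially unique} if $F$, $W$, $\pi_2$ and $\Sigma$ are the same in all equilibria. By Lemma~\ref{l:key}, second-period consumption is then pinned down wherever the best lottery is unique. As BR observe, items that nobody buys can affect how $\Sigma$ is divided.

\begin{theorem}\label{t:unique}
Suppose \textbf{C} holds and lotteries are available or redundant. There is exactly one ascent path, and the outcome is essentially unique, in each of the following cases.
\begin{enumerate}[(a)]
\item $n=1$.
\item $\Xi$ lies in the interior of $X$, $\nabla^2w$ is Lipschitz in $x$ uniformly in $y$, and best lotteries can be selected so that $A(x)=-\nabla^2w(x,\hat\mu_x)$ is Lipschitz on $\Xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{a:unique}.
\end{proof}

Case (a) needs neither single crossing nor joint concavity. For case (b), suppose $\Xi$ is interior and $\nabla^2w$ is Lipschitz on $X\times Y$. The condition on $A$ then holds in two broad classes.

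The first is $w=f(x)+x\cdot h(y)+g(y)$, with $h$ and $g$ arbitrary continuous functions. Here $A=-\nabla^2f$.

The second consists of models that satisfy \textbf{R} and $|\nabla w(x,y)-\nabla w(x,y')|\ge c|y-y'|$ for some $c>0$. Here we can take $\hat\mu_x$ to be a bundle $\hat y(x)$ with $\nabla w(x,\hat y(x))=0$. Then
\[
c|\hat y(x)-\hat y(x')|\le|\nabla w(x,\hat y(x'))|=O(|x-x'|).
\]

Neither the condition on $A$ nor assumption \textbf{R} can simply be deleted.

\begin{proposition}\label{p:counter}
In each of the following examples, $w$ is $C^2$ with negative definite Hessian in $(x,y)$, and $\Xi$ is interior.
\begin{enumerate}[(a)]
\item There is a polynomial $w$ with $n=m=2$ for which the lottery game has a continuum of equilibrium distributions.
\item There is a $w$ with $n=m=1$, $w_{12}>0$ and interior $x^o,y^o,x^*,y^*$ for which the tariff game has two equilibria with different $F$ and different $W$. Seller 2 randomizes in both.
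\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{a:counter}.
\end{proof}

\subsection{The welfare effects of privacy}

\begin{theorem}\label{t:welfare}
Suppose that
\begin{enumerate}[(a)]
\item lotteries are available or redundant, or
\item the game is the tariff game, $n=m=1$, $Y\subset\mathbb R_+$, and $w$ is supermodular or submodular.
\end{enumerate}
Then in every equilibrium
\[
\Sigma=\Sigma^o,\qquad V\ge V^o,\qquad \pi_1\le\pi_1^o,\qquad W-W^o=\pi_2-\pi_2^o\ge0 .
\]
In case (a), $W>W^o$ if \textbf{C} holds, $Y$ is convex, $w$ is strictly concave and $y^o\ne y^*$. In case (b), $W>W^o$ if $X$ and $Y$ are intervals, $w$ is $C^2$ with $w_{12}\neq0$, $x^o$ and $y^o$ are interior, and $\pi_2^o>0$.
\end{theorem}

\begin{proof}
We always have $V=U(0)\ge w(0,0)=V^o$. It remains to show that $\Sigma=0$ and $\pi_2\ge\pi_2^o$.

In case (a), apply Lemma~\ref{l:key} to the list whose only item is $(y^o,\pi_2^o)$. For strictness, let $J(\tau,y)$ denote the left side of \eqref{e:path}. Integration by parts along any ascent path gives
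\[
\pi_2^o=\int_0^\infty e^{-\tau}J(\tau,y^o)\,d\tau\le\int_0^\infty e^{-\tau}\Pi(\gamma(\tau))\,d\tau .
\]
Equality requires that $y^o$ maximize $J(\tau,\cdot)$ for almost every $\tau$. By Lemma~\ref{l:path} in the appendix, $\gamma\to x^*$ and $\dot\gamma\in L^2(0,\infty)$. Passing to the limit along times at which $\dot\gamma\to0$ would give $y^o=y^*$. So the inequality is strict for every path, and hence for every mixture.

In case (b), suppose $w$ is supermodular; otherwise reflect $x$. The rent $U_M(x)-w(x,0)$ is nondecreasing in $x$. In an optimal menu it vanishes at the least point $\underline x$ of the support of $F$, since otherwise all margins could be raised. Hence $0\le\Sigma=w(\underline x,0)$, so $\underline x=x^o$ and $\Sigma=0$. Every type in the support accepts $(y^o,\pi_2^o)$, so $\pi_2\ge\pi_2^o$.

Under the additional hypotheses, $F$ is not concentrated at $x^o$. If it were, second-period consumption would support $x^o$, as in the first paragraph of the proof of Lemma~\ref{l:key}. It would then be zero, contradicting $\pi_2\ge\pi_2^o>0$. So for some $\delta>0$ the types above $x^o+\delta$ have positive mass, and $w_2(x^o+\delta,y^o)>0$. Offering them a slightly larger bundle at a slightly higher margin, alongside $(y^o,\pi_2^o)$, earns more than $\pi_2^o$.
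\end{proof}

The tariff game does need some restriction. Take three first-period and three second-period bundles, with $w$ and $F$ as follows.
\[
\begin{array}{c|rrr|c}
&0&y_1&y_2&F\\\hline
x^o&0&10&20&0.1\\
x_1&-1&10&39&0.1\\
x_2&-1&10&-1&0.8
\end{array}
\]
At margins $(t_1,t_2)=(10,39)$ every row gives the consumer zero, and profit is $12.9$. A tariff with $t_2\le20$ earns at most $4+8.8$. So does one with $t_2>20$ and $t_1>10$. With $t_2>20$ and $t_1\le10$, profit is at most $9+3.9$. We therefore have an equilibrium with $W=12.9<20=W^o$.

\subsection{An example}

Let $w$ be a strictly concave quadratic. With $\tilde x=x-x^*$ and $\tilde y=y-y^*$, write
\[
w=W^*-\tfrac12\tilde x^\top A\tilde x+\tilde x^\top B\tilde y-\tfrac12\tilde y^\top G\tilde y .
\]
The entries of $B$ may have any signs. Suppose $B$ has full column rank, and put $D=B^\top A^{-1}B$. Suppose also that $Y$ is convex and contains $y^o$ as an unconstrained maximizer, that it contains the curve below, and that $\Xi$ is interior.

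The bundle $y$ supports $\tilde x=A^{-1}B\tilde y$. It maximizes virtual surplus if $D\dot y=-(G-D)\tilde y$. In either game, equilibrium consumption is therefore
\[
\tilde y=-e^{-TD^{-1}(G-D)}y^*,\qquad \tilde x=A^{-1}B\tilde y .
\]
Choose linear coordinates for $y$ in which $G=I$ and $D$ is diagonal, with entries $d_i\in(0,1)$. Put $\ell_i=\frac12d_i(1-d_i)(y_i^*)^2$. Since $E[e^{-\kappa T}]=1/(1+\kappa)$,
\[
W^*-W^o=\sum_i\ell_i,\qquad W^*-W=\sum_i\frac{\ell_i}{2-d_i}.
\]
If $y^*\neq0$, privacy removes a positive share of the deadweight loss, but always less than half.

\section{Concluding remarks}\label{s:end}

BR's case for privacy does not rest on an ordering of consumers. It rests on one type, $x^o$, being the only one whose participation constrains the later seller. We have not described all equilibria of the tariff game when \textbf{R} fails. Proposition~\ref{p:counter} shows that there can be several.

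The restriction to two sellers is essential. Let three sellers offer one unit each, with $w=-x+2(1+x)y+yz$. Observed consumption is $(0,1,1)$, and welfare is $3$. Under privacy there is an equilibrium in which $x$ is $0$ or $1$ with equal probability, seller 2 charges $2$ or $4$ with equal probability, and seller 3 charges $1$. Welfare is then $2+3/4$. The exclusion that privacy induces in the second market destroys surplus in the third.

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{p:exist}}\label{a:exist}

Give lists the Hausdorff topology. Lists with margins in a fixed bounded interval form a compact space. On it, $U_L(x)$ is jointly continuous and $r_L(x)$ is jointly upper semicontinuous. Hence $(L,F)\mapsto\int r_L\,dF$ is upper semicontinuous.

Deleting items with negative margins never lowers $r_M$, and items with margins above $\Omega$ are never chosen. So $\Rev(F)$ is attained on the compact space $\mathcal M$ of allowed menus with margins in $[0,\Omega]$.

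Let $M_h$ be $M$ with its margins multiplied by $1-h$. Revealed preference shows that, however ties are broken, type $x$ facing $M_h$ pays at least
\[
\frac{1-h}{h}\,[U_{M_h}(x)-U_M(x)]\ge(1-h)\,r_M(x).
\]
The left side is continuous in $x$. Hence $\Rev$ is lower semicontinuous, and seller 2 can approach $\Rev(F)$ under any tie-breaking rule. This gives (ii) and $\pi_2=\Rev(F)$.

The consumer can secure $U(0)$. Seller 1 can sell a maximizer of $U$ at any margin below $\max U-U(0)$. This gives (i) and the remaining payoffs. Conversely, given (i) and (ii), seller 1 charges cost plus the fee $\max U-U(0)$. The consumer randomizes according to $F$ and breaks later ties in favor of seller 2.

Finally, (i) and (ii) define a correspondence on pairs of probability measures on $X$ and $\mathcal M$. It has nonempty convex values. Its graph is closed by the semicontinuity properties above. The Kakutani--Fan--Glicksberg theorem gives a fixed point.\qed

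\subsection{Proof of Theorem~\ref{t:eq}}\label{a:eq}

Part 2 was shown in the proofs of Proposition~\ref{p:exist} and Lemma~\ref{l:key}. We first establish part 3 and a compactness property, and then prove part 1. The integrated form of \eqref{e:path} is
\begin{equation}\label{e:int}
w(\gamma(s'),y)-w(\gamma(s),y)\ge\int_s^{s'}[w(\gamma,y)-\Pi(\gamma)]\,d\tau\qquad(y\in Y,\ s\le s').
\end{equation}

\begin{lemma}\label{l:path}
Let $\gamma$ be a continuous curve in $\Xi$ that starts at $x^o$ and satisfies \eqref{e:int}. Then $\gamma$ is an ascent path, $\dot\gamma\in L^2(0,\infty)$, and $p=\Pi\circ\gamma$ is nondecreasing. If $Y$ is convex and $w$ is strictly concave, $\gamma(\tau)\to x^*$.
\end{lemma}

\begin{proof}
Fix $s$, let $\mu=\hat\mu_{\gamma(s)}$, and put $D(h)=p(s)-w(\gamma(s+h),\mu)$. Averaging \eqref{e:int} over $\mu$ gives $D(h)\le\int_0^h[D(r)+p(s+r)-p(s)]\,dr$. By \eqref{e:conc} and Gronwall's inequality,
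\begin{equation}\label{e:step}
a|\gamma(s+h)-\gamma(s)|^2\le D(h)\le\int_0^he^{h-r}[p(s+r)-p(s)]\,dr .
\end{equation}
For every $S$ we have $\int_0^S[p(s+r)-p(s)]\,ds\le\Omega r$. Hence
\[
a\int_0^\infty|\gamma(s+h)-\gamma(s)|^2ds\le\tfrac12\Omega e^hh^2 .
\]
The difference quotients are bounded in $L^2$, so $\gamma$ is locally absolutely continuous with $\dot\gamma\in L^2$. Differentiating \eqref{e:int} for a countable dense set of $y$ gives \eqref{e:path}.

Multiply \eqref{e:step} by a test function $\varphi(s)\ge0$, integrate, divide by $h^2$ and let $h\to0$. This gives $\int p\varphi'\le0$, so $p$ agrees almost everywhere with a nondecreasing right-continuous function $\tilde p$. Now \eqref{e:step} gives $p\le\tilde p$ everywhere, and upper semicontinuity gives $p\ge\tilde p$.

Since $\dot\gamma\in L^2$, the oscillation of $\gamma$ on $[j,j+1]$ tends to zero. There are also times $\tau_j\in[j,j+1]$ at which \eqref{e:path} holds and $\dot\gamma(\tau_j)\to0$. Every limit point $\bar x$ of $\gamma$ therefore has $\Pi(\bar x)=\max_yw(\bar x,y)$. Under strict concavity the maximizer $\bar y$ is unique, so it supports $\bar x$. By Danskin's theorem, the concave function $\max_yw(\cdot,y)$ has directional derivatives $\nabla w(\bar x,\bar y)\cdot(x-\bar x)\le0$ at $\bar x$. Hence $\bar x=x^*$.
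\end{proof}

An \emph{$\epsilon$-path} is a Borel curve in $\Xi$ that starts at $x^o$ and satisfies \eqref{e:int} up to an error $\epsilon$ whenever $s'\le1/\epsilon$.

\begin{lemma}\label{l:compact}
Any sequence of $\epsilon_j$-paths with $\epsilon_j\to0$ has a subsequence that converges locally uniformly to an ascent path.
\end{lemma}

\begin{proof}
Averaging over $\hat\mu_{\gamma_j(s)}$ gives $a|\gamma_j(s')-\gamma_j(s)|^2\le\Omega(s'-s)+\epsilon_j$. The Arzel\`a--Ascoli argument yields a continuous locally uniform limit. It satisfies \eqref{e:int} by Fatou's lemma and the upper semicontinuity of $\Pi$. Now apply Lemma~\ref{l:path}.
\end{proof}

In particular, the set $\Gamma$ of ascent paths is compact. Write $F_\gamma$ for the law of $\gamma(T)$.

\paragraph{Sufficiency.} Take $\gamma\in\Gamma$ and a list $L$. The function $U_L$ is Lipschitz, so $U_L\circ\gamma$ is locally absolutely continuous. Let $\lambda$ be the lottery that type $\gamma(\tau)$ chooses from $L$. The envelope theorem and \eqref{e:path} give, almost everywhere,
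\[
\frac{d}{d\tau}U_L(\gamma)=\dot\gamma\cdot\nabla w(\gamma,\lambda)\ge w(\gamma,\lambda)-\Pi(\gamma)=U_L(\gamma)+r_L(\gamma)-\Pi(\gamma).
\]
Multiplying by $e^{-\tau}$ and integrating gives \eqref{e:key} for $F_\gamma$. By linearity, it holds for mixtures as well.

\paragraph{Necessity.} Let $F$ be an equilibrium distribution.

\emph{Step 1: finitely many types.} Choose distributions $F_N\to F$ with finite supports $X_N\subset\Xi$ that contain $x^o$, such that $\int\Pi\,dF_N\to\int\Pi\,dF$. Empirical distributions of a typical sample from $F$, with $x^o$ added, will do. Let $R_N$ be the maximum of
\[
\int[w(x,\mu_x)-v(x)]\,dF_N+v(x^o)
\]
over lotteries $\mu_x$ and numbers $v(x)$, $x\in X_N$, subject to
\[
v(x')-v(x)\ge w(x',\mu_x)-w(x,\mu_x)\qquad(x\neq x').
\]
We may normalize $v(x^o)=0$. The items $(\mu_x,w(x,\mu_x)-v(x))$ of a solution then form a list $L_N$ with margins in $[-2\Omega,2\Omega]$. It has $U_{L_N}(x^o)=0$ and $R_N\le\int r_{L_N}dF_N$. Passing to a convergent subsequence of lists and using upper semicontinuity and \eqref{e:key}, we get $\limsup R_N\le\int\Pi\,dF$.

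\emph{Step 2: duality.} The program is linear. By \eqref{e:conc}, the choice $\mu_x=\hat\mu_x$, $v=0$ satisfies every constraint strictly. Lagrange multipliers therefore exist. Write them as $F_N(\{x\})q(x,x')$ with $q\ge0$, and put
\[
Q\psi(x)=\sum_{x'}q(x,x')[\psi(x')-\psi(x)].
\]
The Lagrangian is $\int[w(x,\mu_x)-Qw(x,\mu_x)-v+Qv]\,dF_N+v(x^o)$, where $Q$ acts on the first argument of $w$. Its supremum is $R_N$. Since $v$ is unrestricted,
\[
\int(v-Qv)\,dF_N=v(x^o)\quad\text{for all }v,\qquad R_N=\int H_N\,dF_N,
\]
where $H_N(x)=\max_y[w(x,y)-Qw(x,y)]$.

Let $Z$ be the Markov chain with generator $Q$ started at $x^o$. Because $(I-Q)^{-1}=\int_0^\infty e^{-\tau}e^{\tau Q}d\tau$, the first identity says that $F_N$ is the law of $Z_T$.

\emph{Step 3: the noise vanishes.} Put $\sigma_N(x)=\sum_{x'}q(x,x')|x'-x|^2$. Averaging over $\hat\mu_x$ in the definition of $H_N$ and using \eqref{e:conc} gives $H_N\ge\Pi+a\sigma_N$. By Step 1,
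\[
0\le a\int\sigma_N\,dF_N\le\int(H_N-\Pi)\,dF_N\longrightarrow0 .
\]
For $\psi\ge0$ we have $E\int_0^S\psi(Z_\tau)\,d\tau\le e^S\int\psi\,dF_N$. Fix $S$ and $y$. The process
\[
w(Z_s,y)-w(x^o,y)-\int_0^sQw(Z_\tau,y)\,d\tau
\]
is a martingale. Its variance at time $S$ is at most $\max|\nabla w|^2e^S\int\sigma_N\,dF_N$. By Doob's inequality, it tends to zero in probability, uniformly on $[0,S]$. Moreover $Qw\ge w-\Pi-(H_N-\Pi)$, and $E\int_0^S(H_N-\Pi)(Z_\tau)\,d\tau\to0$.

Apply these facts to a fine finite net in $Y$, and use the uniform continuity of $w$. For every $\epsilon>0$, the probability that $Z$ is an $\epsilon$-path tends to one.

\emph{Step 4: separation.} Lemma~\ref{l:compact} now shows that $\Gamma$ is nonempty and that, for every continuous $\psi$,
\[
\int\psi\,dF=\lim_N E\int_0^\infty e^{-\tau}\psi(Z_\tau)\,d\tau\le\max_{\gamma\in\Gamma}\int\psi\,dF_\gamma .
\]
The mixtures of the $F_\gamma$ form a convex, weakly compact set. By the separation theorem, it contains $F$. Since an equilibrium exists, so does an ascent path.\qed

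\subsection{Proof of Theorem~\ref{t:unique}}\label{a:unique}

By Theorem~\ref{t:eq} and Lemma~\ref{l:key}, it suffices to show that the ascent path is unique.

\paragraph{Case (a).} Let $B(x)$ be the interval of numbers $b$ such that $w(x,y)-bw_1(x,y)\le\Pi(x)$ for all $y$. We claim that $B(x)$ has more than one point for only countably many $x\in\Xi$.

Otherwise there are rationals $b_1<b_2$ that both belong to $B(x)$ for uncountably many interior $x$. For these $x$, the points $(x,-w_{11}(x,\hat\mu_x))$ have an accumulation point $(\bar x,\bar A)$ with $\bar A>0$. Take pairs $x<x'=x+h$ along a sequence converging to it. Test $b_1\in B(x)$ with $\hat\mu_{x'}$, and $b_2\in B(x')$ with $\hat\mu_x$. Since $w_1(x,\hat\mu_x)=w_1(x',\hat\mu_{x'})=0$, we obtain
\[
\Pi(x')-b_1\bar Ah\le\Pi(x)+o(h),\qquad \Pi(x)+b_2\bar Ah\le\Pi(x')+o(h).
\]
Adding these gives $b_2\le b_1$, a contradiction.

It is enough to show that two paths which are both at $\bar x$ at time $s$ agree for a short time afterwards.

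Suppose first that $\Pi(\bar x)=\max_yw(\bar x,y)$. Every nearby $x\ne\bar x$ is interior, so for such $x\in\Xi$ inequality \eqref{e:conc} gives
\[
\Pi(x)\le w(\bar x,\hat\mu_x)+K|x-\bar x|^2\le\Pi(\bar x)+K|x-\bar x|^2 .
\]
By \eqref{e:step} and Gronwall's inequality, both paths stay at $\bar x$.

Suppose instead that $w(\bar x,y_0)>\Pi(\bar x)$ for some $y_0$. Then $y_0$ does not support $\bar x$, so $w_1(\bar x,y_0)\ne0$. By upper semicontinuity there is $\eta>0$ such that $bw_1(x,y_0)\ge\eta$ for all nearby $x\in\Xi$ and all $b\in B(x)$. Both paths thus move in the same direction, at speeds bounded away from zero. Their inverses are Lipschitz. At almost every $x$, each inverse has derivative $1/b$ for some $b\in B(x)$. By the claim, the inverses coincide.

\paragraph{Case (b).} Let $x(\tau)$ and $x'(\tau)$ be ascent paths, and put $d=x-x'$ and $A=A(x)$. Interiority and the Lipschitz conditions give
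\[
w(x,\hat\mu_{x'})=\Pi(x')+O(|d|^2),\qquad \nabla w(x,\hat\mu_{x'})=-Ad+O(|d|^2),
\]
and similarly with the roles of the paths exchanged. Test \eqref{e:path} for each path with the best lottery of the other. With $\beta=1+|\dot x|+|\dot x'|$, we get
\[
\Pi(x')+\dot x\cdot Ad\le\Pi(x)+O(\beta|d|^2),\qquad
\Pi(x)-\dot x'\cdot Ad\le\Pi(x')+O(\beta|d|^2).
\]
Hence $\dot d\cdot Ad\le O(\beta|d|^2)$. The function $E=d\cdot Ad$ is absolutely continuous, and $|\dot A|=O(\beta)$. Therefore $\dot E\le O(\beta)E$. Since $\beta$ is locally integrable and $E(0)=0$, Gronwall's inequality gives $d=0$.\qed

\subsection{Proof of Proposition~\ref{p:counter}}\label{a:counter}

\paragraph{Part (a).} Let $x=(s,d)\in[-2,2]^2$ and $y\in[0,1]^2$. Put
\[
\sigma=y_1+y_2(1-y_2),\qquad k=s^2+\sigma-s,\qquad \phi(\sigma)=5\sigma-\tfrac12\sigma^2,
\]
and
\[
w=\phi(\sigma)-\tfrac12(s-\sigma)^2-\tfrac12y_2(d-\epsilon k)^2-\tfrac12(1-y_2)(d+\epsilon k)^2 .
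\]
At $\epsilon=0$, this is a strictly concave quadratic in $(s,d,\sigma)$, with derivative $5-2\sigma+s\ge1/2$ in $\sigma$. Its Hessian in $(x,y)$ is therefore negative definite, and $\Xi$ is interior. Both properties persist for small $\epsilon>0$. We have $x^o=(0,0)$.

Consider the arc $\gamma=(s,\epsilon s^2)$ for $0\le s\le1/8$, traversed with $\dot s=\lambda:=\phi'(s)/(1+\epsilon^2)$. The bundle $y=(s,1)$ supports $\gamma$, so $\Pi(\gamma)\ge\phi(s)$. Put $z=\sigma-s$. The left side of \eqref{e:path} is a convex combination of
\[
J_\pm=\phi(\sigma)-\tfrac12z^2-\lambda z-\tfrac12r_\pm^2+r_\pm\dot r_\pm,\qquad r_\pm=d\mp\epsilon k .
\]
Here $r_+=-\epsilon z$ and $\dot r_+=\epsilon\lambda$, while $r_-=\epsilon(2s^2+z)$ and $\dot r_-=\epsilon\lambda(4s-1)$. Since $\phi(\sigma)\le\phi(s)+(1+\epsilon^2)\lambda z$, we get $J_+\le\phi(s)$ and
\[
J_--\phi(s)\le-\tfrac12z^2+4\epsilon^2\lambda sz-2\epsilon^2\lambda s^2(1-4s)\le2\epsilon^2\lambda s^2(4\epsilon^2\lambda+4s-1).
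\]
The last expression is nonpositive if $\epsilon^2\le1/40$. So \eqref{e:path} holds on the arc, and $\Pi=\phi(s)$ there.

Continue the arc to an ascent path by applying Theorem~\ref{t:eq} with $(1/8,1)$ as the outside option. The map $(d,y_2)\mapsto(-d,1-y_2)$ preserves $w$, so the mirror image of this path is also an ascent path. Since $\Pi$ is nondecreasing along paths, the first path never visits the points $(s,-\epsilon s^2)$ with $0<s<1/8$. The two paths thus give different distributions, and all their mixtures are equilibrium distributions.

\paragraph{Part (b).} Let $x\in[-5,6]$, and index second-period quantities by $z=2\log(1+y)-4\in[-4,5]$. Put $\theta(x)=1+\epsilon x$ and $c(z)=\max(z-4,0)^3$. Choose the following smooth functions.
\begin{itemize}
\item $\kappa(z)$ is nonincreasing, equals $1$ for $z\le-3$ and $0$ for $z\ge-2$, and has $|\kappa'|\le2$.
\item $g(x)\ge0$ is supported in $[-1.1,-0.9]$ and has $g''\le1/2$. For some small $\delta>0$, $g'(x)=-2(x+1)$ when $|x+1|\le2\delta$. These conditions imply $|g'|\le0.1$.
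\item $\alpha(x)\in[0,1]$ equals $1$ within $\delta$ of $\{-1,1\}$, and $0$ at distances above $1.1\delta$.
\item $\beta(z)\in[0,1]$ equals $1$ for $|z|\le2.3\delta$ and $0$ for $|z|\ge2.4\delta$.
\end{itemize}
Up to the normalizing constant, define
\[
w=\int_{-4}^z\theta(x)e^{-\eta\beta(\zeta)(1-\alpha(x))}d\zeta-c(z)+\epsilon\big[g(x)\kappa(z)-\tfrac12x^2-4x\big].
\]
At $\eta=0$ we have $w_x=\epsilon(z-x+g'\kappa)$, so $w_{xx}\le-\epsilon/2$ and $0<w_{xy}=O(\epsilon)$. The function $z-c(z)$ has a strictly negative second derivative in $y$. For small $\epsilon$, the Hessian is therefore negative definite and the interiority requirements hold. Fix such an $\epsilon$. These properties persist for small $\eta>0$. We have $x^o=-4$.

\emph{Seller 2's strategies.} Given $(p,l,h)$, move a pair $(z_1,z_2)$ from $(-4,-4)$ in four phases. Both coordinates rise to $l$; then $z_1$ rises to $h$; then $z_2$ rises to $h$; then both rise to the efficient level $z^*$. The lottery that puts probability $p$ on $z_1$ and $1-p$ on $z_2$ supports a type that increases continuously and strictly from $x^o$ to $x^*$. This defines two nondecreasing allocation rules $z_1(x)$ and $z_2(x)$.

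Seller 2 offers the tariffs that implement these rules and leave $x^o$ no rent, with probabilities $p$ and $1-p$. By the envelope theorem, $U$ is constant on $[x^o,x^*]$. By concavity it is lower elsewhere. So condition (i) of Proposition~\ref{p:exist} holds for any $F$ on this interval, and $\Sigma=0$.

Strategy A has $(p,l,h)=(\frac23,-3,\frac32)$, and strategy B has $(p,l,h)=(\frac12,-2,2)$. At $\eta=0$, the rules pass through levels $z$ near zero at the following types:
\[
\text{A: }x=-1+\tfrac25z\text{ and }x=1+\tfrac13z,\qquad
\text{B: }x=-1+\tfrac12z\text{ and }x=1+\tfrac12z .
\]
They pass through levels in $[-3,-2]$ only at types outside the support of $g$. Hence, whenever a rule passes through level $z$ at type $x$,
\begin{equation}\label{e:cross}
g\kappa'=0;\qquad \beta(1-\alpha)=0\text{ under A};\qquad \alpha(1-\beta)=0\text{ under B}.
\end{equation}
The inclusions behind \eqref{e:cross} are strict, so it remains true for small $\eta>0$.

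\emph{The distributions.} Put $\eta_0=\int(1-e^{-\eta\beta})\,dz$. For $x\ge3$ both rules equal $x+\eta_0$. Define $P$ on $[x^o,x^*]$ by $P(x^o)=1$ and
\[
-P'/P=\epsilon/[\theta(x)-c'(x+\eta_0)].
\]
The denominator has a simple zero at $x^*$, so $P(x^*)=0$. The derivative of $P(x)[\theta(x)-c'(z)]$ in $x$ has the sign of $c'(z)-c'(x+\eta_0)$. For $z\le4$, this product is therefore maximized on all of $[x^o,4-\eta_0]$, where it equals $\theta(x^o)$. For $4<z<z^*$ it is maximized at $x=z-\eta_0$, and for $z\ge z^*$ it is nonpositive. Let
\[
1-F_A=P,\qquad 1-F_B=Pe^{-\eta\alpha}.
\]
For small $\eta$, both are atomless distributions.

\emph{Optimality.} Any menu induces a nondecreasing rule $z(x)$. Let $\xi(z)=\inf\{x\in[x^o,x^*]:z(x)>z\}$, with $\inf\emptyset=x^*$. The envelope theorem shows that type $x$ pays $\int_{-4}^{z(x)}w_z(\xi(z),z)\,dz-U_M(x^o)$. Profit thus takes the demand-profile form of \citet{Wilson}:
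\[
\int[1-F(\xi(z))]\,w_z(\xi(z),z)\,dz-U_M(x^o).
\]
For $z\le4$,
\[
(1-F_A)w_z\le P\theta\,e^{-\eta\beta(1-\alpha)},\qquad
(1-F_B)w_z\le P\theta\,e^{-\eta\beta}e^{-\eta\alpha(1-\beta)},
\]
with equality where $g\kappa'=0$. By \eqref{e:cross}, both rules of each strategy maximize the corresponding integrand at every $z\le4$. The properties of $P$ show that they also do so at every $z>4$. So condition (ii) holds, and A and B are equilibria. Profit, and hence welfare, is higher under A by $\theta(x^o)\eta_0>0$.\qed

\end{document}
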